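# Truthful VCG Mechanisms for Multi-Parameter Bandits

Claude

*Autonomous unpublished manuscript*

## Abstract

We study welfare maximization in the multi-parameter bandit auctions of Babaioff, Kleinberg and Slivkins [2013]. A platform repeatedly chooses among $q$ actions, such as ads, whose outcome distributions it does not know, and each bidder privately values several outcomes. For bidders with one private number, truthfulness is known to be compatible with fast learning. For bidders with several, no truthful mechanism with sublinear regret was known. Here, as in incomplete information VCG contracts [Alon et al., 2021], incentives constrain only expectations, which leaves individual realizations to the designer.

Our main result is a mechanism that is exactly truthful for all outcome distributions, is individually rational in every realization, and has regret $O(\sqrt{qT\log q})$ over $T$ rounds. This is within a factor $O(\sqrt{\log q})$ of the optimum without incentive constraints. On instances with gap $\Delta$, the regret is $O(q\log T/\Delta)$. The mechanism occasionally pays rebates, and we prove that they are necessary for obtaining both regret bounds together.

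## 1 Introduction

**Bandit auctions.** A platform that sells advertising lacks two kinds of information. It does not know how much each advertiser values a click, and it does not know how often each ad is clicked. It must elicit the first through bids and learn the second by showing ads. An advertiser typically has many ads with different values, so her type has many parameters. The same situation arises whenever an intermediary acts repeatedly for several clients while learning what its actions achieve.

**The incentive problem.** A VCG mechanism run on estimated click probabilities optimizes the wrong objective. A bidder can then gain by distorting her bids to offset the estimation error. More data shrinks this gain but need not eliminate it. Our question is how much welfare must be sacrificed to eliminate it exactly.

### 1.1 Multiple Parameters: Obstacles and a Way Forward

**Single-parameter mechanisms.** With one ad per bidder, the question is well understood. Deterministic mechanisms that are truthful for every realization of the clicks suffer regret of order $T^{2/3}$ [8, 9]. Babaioff, Kleinberg and Slivkins [7] obtain $\tilde O(\sqrt{qT})$ through randomization and rebates. Their approach needs only that raising a bid does not reduce the bidder's clicks.

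**The multi-parameter problem.** With several ads per bidder, expected clicks must be *cyclically monotone* in the bids [16], a far more rigid condition. Babaioff, Kleinberg and Slivkins [6] show that truthfulness for every click realization essentially forces the allocation to ignore the bids. They therefore ask for truthfulness in expectation, for every vector of click probabilities. They construct such a mechanism that improves on showing a random ad, but its regret is linear in $T$. To our knowledge, whether sublinear regret is possible has remained open since.

Neighboring results do not answer the question. Dughmi et al. [10] obtain exact incentives from samples using Bernoulli factories. These draw an unbounded random number of samples, whereas our horizon is fixed and each sample is itself an allocation. Kandasamy et al. [11] learn VCG outcomes with regret $\tilde O(T^{2/3})$ and asymptotic truthfulness for agents who report rewards. Work on learning contracts, such as [1], considers a single principal who has no valuation to elicit.

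**VCG contracts and expectations.** Alon, Lavi, Shamash and Talgam-Cohen [2] study principals who pay for the random outcome of an action, with *known* distributions. Their key idea is that truthfulness and efficiency fix only each principal's expected payment. The outcome-specific payments are free, and an algorithm can choose them to meet further requirements.

Our payments have the same form as their auction-inspired formula, realized bid minus marginal contribution, and we estimate the second term without bias. In our setting, the allocation itself has a similar freedom. Incentives depend only on the *expected* number of plays of each action. An algorithm may therefore err slightly in almost all runs, provided the remaining runs cancel the error exactly.

### 1.2 Our Results

**Design objectives.** We seek dominant strategy truthfulness for all outcome distributions, individual rationality (IR) in every realization, and low regret. We also consider limited liability (LL) for the platform, meaning that it never pays a bidder.

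**A family of mechanisms and an impossibility.** Section 3 introduces *potential algorithms*, whose expected play counts form the gradient of a convex function. They admit truthful, IR payments that satisfy LL in expectation. Requiring LL in every realization has a cost.

**Theorem** (LL-IR tradeoff, see Theorem 1). *A truthful mechanism with IR, LL and worst-case regret $O(\sqrt T)$ has regret $\Omega(\sqrt T/\log T)$ on an instance with constant gap.*

**An algorithmic approach and main result.** Section 4 constructs a potential algorithm that learns quickly.

**Theorem** (Main result, see Theorem 2). *There is a truthful, IR mechanism with nonnegative expected payments and regret $O(\min\{\sqrt{qT\log q},\ q\log T/\Delta\})$.*

Even without incentives, regret $\Omega(\sqrt{qT})$ is unavoidable for $T\ge q$ [5]. Exact truthfulness thus has no cost in the dependence on $T$. The theorem covers arbitrary valuations over outcomes, of which pay-per-click is one case.

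The construction draws on several known tools. We view an index through its running minimum, as in Weber's prevailing charge argument [17], and use bonuses in the style of [4]. Our sampler is a power series Bernoulli factory [12, 15], related in purpose to reductions between statistical models [13]. Payments are estimated at a randomly scaled bid, as in [3, 6, 7].

We leave open whether the factor $\sqrt{\log q}$ can be removed, and whether the worst-case bound alone is achievable with both IR and LL.

## 2 Model and Preliminaries

**Bandit settings.** There are $n$ bidders, $q\ge2$ actions, a finite outcome set $\mathcal O$, and $T\ge2$ rounds. In each round the platform plays an action or stays idle. Action $a$ yields an independent outcome drawn from $F_a$. Idle rounds are worth nothing.

Bidder $\ell$ has a valuation $v^\ell:\mathcal O\to\mathbb R$ with $0\le v^\ell\le\bar v^\ell$. The caps $\bar v^\ell$ are public and satisfy $\sum_\ell\bar v^\ell(o)\le1$ for all $o$. Her utility is the sum of her values for the realized outcomes, less her payment.

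In the *pay-per-click* setting of [6], the actions are ads. The outcomes are "no click" and "click on $a$" for each ad $a$. A click has value in $[0,1]$ to the ad's owner and no value to anyone else.

**Information.** The platform does not know $F=(F_a)_a$, and observes only the outcomes of its plays. Bidders may hold any beliefs about $F$.

**The game.** Each bidder submits a bid $b^\ell$ with $0\le b^\ell\le\bar v^\ell$. The platform plays for $T$ rounds and then charges payments $t^\ell$. Write
$$z^\ell_a=\mathbb E_{o\sim F_a}[b^\ell(o)],\qquad z=\sum_\ell z^\ell\in[0,1]^q,\qquad z^{-\ell}=z-z^\ell .$$
Let $N_a$ be the expected number of plays of $a$. Each action is chosen before its outcome is drawn, so bidder $\ell$'s expected declared value is $N\cdot z^\ell$.

**Design objectives.** Expectations below are over both the outcomes and the mechanism's randomness.

**Definition 1.** A mechanism is *truthful* if for every $F$, $\ell$, $v^\ell$ and $b^{-\ell}$, bidding $v^\ell$ maximizes bidder $\ell$'s expected utility. It is *IR* if a truthful bidder has nonnegative utility in every realization. It satisfies *LL* if $t^\ell\ge0$ in every realization.

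The *regret* is $T\max_az_a-N\cdot z$ under truthful bids. Let $\Delta_a=\max_{a'}z_{a'}-z_a$. The *gap* $\Delta$ is the smallest positive $\Delta_a$, or $1$ if there is none.

## 3 The Family of Potential Algorithms

Section 3.1 shows what goes wrong with estimated welfare. Section 3.2 defines our family and its payments, and Section 3.3 presents the tradeoff.

### 3.1 Motivation: The Failure of Plug-In Estimates

**Example 1.** One bidder owns two ads, with click probabilities $1$ and $1/2$. The platform shows each once. In the third round it shows the ad with the higher bid among those that were clicked.

Under $b=(0.2,0.1)$, expected third-round clicks are $c=(1,0)$. Under $b'=(0.9,1)$, they are $c'=(1/2,1/4)$. Adding the truthfulness constraints between $b$ and $b'$ would give $(b-b')\cdot(c-c')\ge0$. This product is $-1/8$, so no payments make the rule truthful.

### 3.2 Definition and Outcome-Specific Payments

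Our algorithms see one bit, or *coin*, per play. After outcome $o$, the coin is $1$ with probability $\sum_\ell b^\ell(o)$. The coins of action $a$ are thus independent with mean $z_a$.

**Definition 2.** Such an algorithm is a *potential algorithm* with parameters $\delta$ and $D$ if it has two properties.

1. **Convexity.** There is a polynomial $\Phi$, convex on $[0,1]^q$, with $N(z)=\nabla\Phi(z)$ for all $z\in[0,1]^q$.
2. **Auditability.** The play counts are determined by internal randomness and the first $D$ coins of each action. With probability $\delta$, decided at the start, the algorithm enters an *audit*, in which it plays every action at least $D+1$ times.

In the auction-inspired contract of [2], a principal pays her realized bid minus her contribution to the optimal welfare. We let $\Phi$ play the role of optimal welfare, and charge
$$t^\ell=\sum_{\text{realized outcomes }o}b^\ell(o)\;-\;r^\ell .\tag{1}$$
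The *rebate* $r^\ell$ is zero outside an audit. In an audit, draw $\lambda$ uniformly from $[0,1]$. Simulate the whole algorithm with fresh randomness on the bids $(\lambda b^\ell,b^{-\ell})$, using the first $D$ recorded outcomes of each action. Let $\tilde N_a$ be the simulated play counts and $o'_a$ the $(D+1)$st outcome of $a$. Set
$$r^\ell=\frac1\delta\sum_a\tilde N_a\,b^\ell(o'_a)\in[0,T/\delta].$$

**Lemma 1** (Payments). *A potential algorithm with payments (1) is truthful and IR, and its expected payments are nonnegative.*

*Proof.* Given $\lambda$, the simulated coins have mean vector $z^{-\ell}+\lambda z^\ell$ and are independent of the outcomes $o'_a$. Hence
$$\mathbb E[r^\ell]=\int_0^1z^\ell\cdot\nabla\Phi(z^{-\ell}+\lambda z^\ell)\,d\lambda=\Phi(z)-\Phi(z^{-\ell}).$$
Let $z^*$ be the value of $z$ when $\ell$ bids truthfully. Her expected utility from $b^\ell$ is
$$\nabla\Phi(z)\cdot(z^*-z)+\Phi(z)-\Phi(z^{-\ell})\le\Phi(z^*)-\Phi(z^{-\ell})$$
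by convexity. Equality holds for $b^\ell=v^\ell$, which proves truthfulness.

A truthful bidder's realized utility is $r^\ell\ge0$, which proves IR. Finally, the expected payment is $\Phi(z^{-\ell})-\Phi(z)-\nabla\Phi(z)\cdot(z^{-\ell}-z)$, which is nonnegative by convexity. ∎

Low regret also keeps expected utilities near those of VCG with known distributions.

**Observation 1.** *If the regret is at most $R\ge1$ for all $z$, then a truthful bidder's expected utility is within $R(1+\ln T)$ of $T(\max_az_a-\max_az_a^{-\ell})$.*

*Proof.* Let $\mathrm{Reg}(z)$ be the regret at $z$. Then
$$T\max_az_a-(\Phi(z)-\Phi(0))=\int_0^1\frac{\mathrm{Reg}(\lambda z)}{\lambda}\,d\lambda .$$
The integrand lies between $0$ and $\min\{T,R/\lambda\}$, so the integral lies in $[0,R(1+\ln T)]$. Apply this to $z$ and to $z^{-\ell}$. ∎

### 3.3 The LL-IR Tradeoff

Rebates can make a realized payment negative. The next theorem shows that this cannot be avoided while keeping logarithmic regret on instances with a constant gap.

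**Theorem 1.** *Consider pay-per-click with three bidders who own one ad each. Suppose a mechanism is truthful, IR and LL, and has regret at most $R$ on all instances, where $1\le R\le T/(64(3+\ln T))$. Then with values $(1,1,1)$ and click probabilities $(1,\frac12,\frac12)$, its regret is at least*
$$\frac{T}{512R(3+\ln T)} .$$

The proof appears in Appendix A. The winner's expected payment must track the larger of the two losing click probabilities. A bounded payment can follow the kink in this maximum only if a losing ad is shown often. Related obstacles appear in [11] for learning VCG prices, and in [18] for black-box payment computation.

## 4 An Algorithmic Construction

The following is our main result.

**Theorem 2.** *For every bandit setting and every $\delta\in[1/T,1]$, there is a truthful, IR mechanism with nonnegative expected payments, rebates at most $T/\delta$, and regret at most*
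$$\delta T+O\Big(\min\Big\{\sqrt{qT\log q},\ \frac{q\log T}{\Delta}\Big\}\Big).$$
*The implied constant is absolute. With exact real arithmetic, elementary functions and uniform random samples, the mechanism runs in expected time polynomial in $n,q,T$.*

Taking $\delta=1/T$ gives the bounds in the introduction.

**Proof overview.** Suppose that every observation of action $a$ were $z_a$ plus noise whose law does not depend on $z$. An index policy would then have a convex potential (Section 4.1). Coins do not have this form, but a block of coins can simulate it with exponentially small error (Section 4.2).

We truncate the ideal potential to a polynomial. This polynomial is almost convex, and its gradient almost equals the policy's expected play counts (Section 4.3). The audit repairs both defects by adjusting the probability of one extra play per action (Section 4.4).

**Parameters.** Let
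$$L=8\lceil\log_2T\rceil+8,\qquad\eta=2^{-L}\le(2T)^{-8},\qquad m_j=2^jL .$$
If $q(L+2)>T$, the mechanism stays idle and charges nothing. Its regret is then at most $T=O(q\log T)$.

Otherwise, let $J\ge0$ be the largest integer for which $D=\sum_{j=0}^Jm_j$ satisfies $q(D+2)\le T$. By maximality,
$$T/(4q)<m_J\le T/q .$$
Split the first $D$ plays of each action $a$ into *blocks* $e=(a,j)$ of size $m_e=m_j$, for $0\le j\le J$. The number of blocks is $B=q(J+1)\le T$. For $z\in\mathbb R^q$, define $u(z)\in\mathbb R^B$ by $u(z)_{a,j}=z_a$.

Finally, set $\sigma=128$ and define the bonuses
$$\alpha_j=\sqrt{8\sigma^2\theta_j/m_j},\qquad\text{where }\theta_j=\ln q+J-j+1 .$$

### 4.1 The Index Policy

Each completed block $e$ receives a real *score* $w_e$, computed in Section 4.2. An action is at *stage* $j$ if its last completed block is $(a,j)$. Its *index* is then
$$\min_{i\le j}\,(w_{a,i}+\alpha_i).$$
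The policy first plays block $(a,0)$ of every action. In each of the remaining $T'=T-qL$ rounds, it plays an action of highest index, breaking ties in a fixed order.

For the analysis, regard all scores as generated in advance. Let $\Psi(w)$ be the sum, over the last $T'$ rounds, of the index of the action played. For almost every $w$, the numbers $w_{a,j}+\alpha_j$ are distinct. For such $w$, let $\gamma_{a,j}(w)\in[0,T]$ count the rounds in which $a$ is played with index $w_{a,j}+\alpha_j$. Thus $\sum_j\gamma_{a,j}$ is the number of plays of $a$ in those $T'$ rounds.

**Claim 1.** *The function $\Psi$ is Lipschitz, and $\partial_e\Psi=\gamma_e$ almost everywhere. For every $\xi\in\mathbb R^B$, the function $z\mapsto\Psi(\xi+u(z))$ is convex.*

*Proof.* For each action, list the $T'$ indices at which its successive plays would occur. Each list is nonincreasing, so the policy takes the $T'$ largest entries overall. Hence
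$$\Psi(w)=\max_{S\in\mathbb Z_{\ge0}^q:\ \sum_aS_a=T'}\ \sum_a\big(\text{sum of the first }S_a\text{ entries of list }a\big).$$
Every entry is Lipschitz in $w$, so $\Psi$ is Lipschitz. Adding $z_a$ to all scores of $a$ adds $z_a$ to every entry of its list. So $\Psi(\xi+u(z))$ is a maximum of affine functions of $z$.

The policy depends only on the order of the numbers $w_{a,j}+\alpha_j$. Where these are distinct, $\gamma$ is locally constant and $\Psi=\sum_{a,j}\gamma_{a,j}(w_{a,j}+\alpha_j)$. This gives the derivative. ∎

### 4.2 From Coins to Additive Noise

Let $f(y)=1/(4\sigma\cosh^2(y/2\sigma))$ be the logistic density. Let $g_m$ be the density of the average of $m$ independent draws from $f$. In this subsection $z$ is a scalar. Throughout, $\|\cdot\|$ denotes the $L^1$ norm.

**Lemma 2** (Sampler). *For every $m$ there is a randomized map from $x\in\{0,1\}^m$ to $\mathbb R$, with output density $P_x$, that has the following properties. Write $P(z)=\mathbb E[P_x]$ for independent coins of mean $z$.*

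1. *$P(z)$ is a polynomial in $z$ of degree at most $m-1$, with coefficients in $L^1$.*
2. *For $z\in[0,1]$, $g_m(\cdot-z)=P(z)+\sum_{k\ge1}z^kR_k$, where $\sum_k2^k\|R_k\|\le2^{-m}$.*

*Moreover, $\|g_m'\|\le m$. For $|z|\le2$, the power series of $g_m(w-z)$ in $z$ is absolutely dominated by a constant times $g_m(w)$, with the constant depending only on $m$.*

*Proof.* For real $y$ and complex $\zeta$ with $|\zeta|\le\sigma/2$,
$$\frac{f(y-\zeta)}{f(y)}=\Big(\cosh\frac{\zeta}{2\sigma}-\tanh\frac{y}{2\sigma}\,\sinh\frac{\zeta}{2\sigma}\Big)^{-2}.$$
The expression in parentheses is within $e^{1/4}-1<0.29$ of $1$, so the ratio has modulus at most $2$. With $\varepsilon=1/32$, Cauchy's estimate therefore gives
$$f(y-z)=f(y)\Big(1+\sum_{k\ge1}\varepsilon^kz^kh_k(y)\Big),\qquad|h_k|\le1 .\tag{2}$$
Integrating over $y$ shows that $\int fh_k=0$ for every $k\ge1$. Set $h_0=0$.

The sampler draws independent $M_1,\dots,M_m$, with $\Pr[M_i=k]=\varepsilon^k$ for $k\ge1$ and the remaining mass on $0$. Write $|M|=\sum_iM_i$.

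- If $|M|<m$, it assigns disjoint groups of $M_i$ coins to the indices $i$. Let $X_i$ be the product of the coins in group $i$. It draws each $y_i$ independently from the probability density $f\cdot(1+X_ih_{M_i})$.
- If $|M|\ge m$, it draws each $y_i$ independently from $f$.

It outputs the average of the $y_i$.

Given $M$ with $|M|<m$, averaging over the coins gives $y$ the density $\prod_if(y_i)(1+z^{M_i}h_{M_i}(y_i))$. This has degree at most $m-1$, which proves property 1.

By (2), the average of this same expression over *all* $M$ is $\prod_if(y_i-z)$. So $\prod_if(y_i-z)$ minus the actual density of $y$ equals
$$\mathbb E_M\Big[\mathbf 1_{|M|\ge m}\prod_if(y_i)\Big(\prod_i\big(1+z^{M_i}h_{M_i}(y_i)\big)-1\Big)\Big].\tag{3}$$
Expand (3) in powers of $z$. The sum over $k$ of $2^k$ times the norm of the $k$th coefficient is at most
$$\mathbb E\Big[\mathbf 1_{|M|\ge m}\prod_{i:M_i>0}(1+2^{M_i})\Big]\le\mathbb E\big[\mathbf 1_{|M|\ge m}3^{|M|}\big]\le3^{-m}\big(\mathbb E\,9^{M_1}\big)^m\le2^{-m},$$
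since $\mathbb E\,9^{M_1}\le1/(1-9\varepsilon)<3/2$. Passing from $y$ to its average does not increase norms, so property 2 follows.

By (2), the series of $\prod_if(y_i-z)$ is dominated by $(1-2\varepsilon)^{-m}\prod_if(y_i)$ for $|z|\le2$. Its linear coefficient has norm at most $m\varepsilon$. Passing to the average gives the last two assertions. ∎

The score of a block is the sampler's output on that block's coins.

For $r\in\{m-1,m\}$, let $Q^r(z)$ be the Taylor polynomial of $g_m(\cdot-z)$ at $z=0$ of degree $r$. By Lemma 2,
$$Q^r(z)=P(z)+\sum_{k=1}^rz^kR_k .$$
It is therefore the expectation of the signed density
$$Q^r_x=P_x+\sum_{k=1}^rx_1x_2\cdots x_k\,R_k .$$
For $m\ge L$, all $z\in[0,1]$ and all $x$, property 2 gives
$$\|Q^r(z)-g_m(\cdot-z)\|\le\eta,\qquad\big\|\partial_z\big(Q^r(z)-g_m(\cdot-z)\big)\big\|\le\eta,\qquad\|Q^r_x-P_x\|\le\eta .\tag{4}$$

### 4.3 A Polynomial Potential

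We now take products over blocks, obtaining densities on $\mathbb R^B$. For $u\in\mathbb R^B$, let $\mathbf g(u)$ be the product of the densities $g_{m_e}(\cdot-u_e)$. For a block $e$, let $\mathbf Q^e(u)$ be the product whose factor at $e$ is $Q^{m_e-1}(u_e)$, and whose factor at every other block $e'$ is $Q^{m_{e'}}(u_{e'})$.

A *table* $x$ consists of the first $D$ coins of every action. Define the products $\mathbf Q^e_x$ and $\mathbf P_x$ analogously, with each factor using its own block's coins.

We use one estimate repeatedly. If each of at most $B$ probability densities is changed by at most $\eta$ in norm, then their product changes in norm by at most
$$(1+\eta)^B-1\le2T\eta .\tag{5}$$

Define
$$H(u)=\int\Psi\,\mathbf g(u).$$
Since $\Psi$ grows at most linearly, Lemma 2 shows that $H$ has an absolutely convergent power series on $[-2,2]^B$. Let $\hat H$ be the polynomial obtained by deleting every monomial in which some $u_e$ has exponent above $m_e$. Our polynomial potential is
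$$G(z)=\hat H(u(z)).$$

**Claim 2.** *For every block $e$, $\partial_eH(u)=\int\gamma_e\,\mathbf g(u)$ and $\partial_e\hat H(u)=\int\gamma_e\,\mathbf Q^e(u)$.*

*Proof.* We have $H(u)=\mathbb E\,\Psi(u+\xi)$, where $\xi$ has density $\mathbf g(0)$. The first identity follows from Claim 1 and dominated convergence.

The polynomial $\partial_e\hat H$ consists of those monomials of $\partial_eH$ with exponent at most $m_e-1$ in $u_e$, and at most $m_{e'}$ in every other $u_{e'}$. Truncating each factor in the first identity accordingly gives the second. ∎

**Claim 3** (Near convexity). *On $[0,1]^q$, $\nabla^2G\succeq-4T^5\eta\,I$.*

*Proof.* The function $H(u(z))$ is convex, since by Claim 1 it is an average of convex functions. By Claim 2, for $u\in[0,1]^B$,
$$|\partial_{e'}\partial_e(\hat H-H)(u)|\le T\,\big\|\partial_{e'}\big(\mathbf Q^e(u)-\mathbf g(u)\big)\big\| .$$
To bound the norm, first replace the differentiated factor of $\mathbf Q^e$ by that of $\mathbf g$. By (4), this changes the product by at most $\eta(1+\eta)^B\le2\eta$. The differentiated factor now has norm at most $m_{e'}\le T$. By (4) and (5), replacing the other factors changes the product by at most $2T^2\eta$.

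Every entry of the Hessian of $\hat H-H$ is thus at most $4T^3\eta$ in absolute value. For $d\in\mathbb R^q$, the absolute values of the entries of $u(d)$ sum to at most $T\|d\|_2$. So the second derivatives of $G(z)$ and $H(u(z))$ in direction $d$ differ by at most $4T^5\eta\|d\|_2^2$. ∎

Let $A_a(z)$ be the expected number of plays of $a$ in the last $T'$ rounds of the index policy, with scores from the sampler. For a table $x$, define the *correction*
$$\rho_a(x)=\sum_{j=0}^J\int\gamma_{a,j}\,\big(\mathbf Q^{(a,j)}_x-\mathbf P_x\big).$$
It does not involve $z$, so the platform can evaluate it in an audit.

**Claim 4** (Correction). *For every table, $|\rho_a(x)|\le2T^3\eta$. If the coins have mean vector $z$, then $\mathbb E[\rho_a(x)]=\partial_aG(z)-A_a(z)$.*

*Proof.* There are at most $T$ summands. Each is at most $T\cdot2T\eta$ in absolute value, by (4) and (5).

Different blocks use independent coins, so $\mathbb E[\mathbf Q^e_x]=\mathbf Q^e(u(z))$. By Claim 2 and the chain rule, the terms involving $\mathbf Q$ have total expectation $\partial_aG(z)$. Also, $\mathbb E[\mathbf P_x]$ is the joint density of the sampled scores. The terms involving $\mathbf P$ therefore have total expectation $A_a(z)$. ∎

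### 4.4 Proof of Theorem 2

> **Algorithm 1.**
>
> With probability $1-\delta$, run the index policy with scores from the sampler.
>
> With probability $\delta$, run an audit:
> 1. Play every action $D+1$ times. Let $x$ be the table, and let $x_a^{(1)}$ be the first coin of action $a$.
> 2. Play each action $a$ once more with probability
> $$\pi_a=\frac14+\frac{x_a^{(1)}}4+\frac{1-\delta}{\delta}\,\rho_a(x).$$
> 3. Stay idle for the remaining rounds.

**Lemma 3.** *Algorithm 1 is a potential algorithm.*

*Proof.* By Claim 4 and $\delta\ge1/T$, the last term of $\pi_a$ has absolute value at most $2T^4\eta\le1/4$. So $\pi_a\in[0,1]$. An audit makes at most $q(D+2)\le T$ plays. In both branches, the play counts use only the first $D$ coins of each action. This proves auditability.

By Claim 4,
$$\begin{aligned}N_a(z)&=(1-\delta)\big(L+A_a(z)\big)+\delta\Big(D+\frac54+\frac{z_a}4\Big)+(1-\delta)\big(\partial_aG(z)-A_a(z)\big)\\&=(1-\delta)\,\partial_aG(z)+\frac\delta4z_a+c,\end{aligned}$$
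where $c=(1-\delta)L+\delta(D+\frac54)$. Thus $N=\nabla\Phi$ for the polynomial
$$\Phi(z)=(1-\delta)G(z)+\frac\delta8\sum_az_a^2+c\sum_az_a .$$
By Claim 3, $\nabla^2\Phi\succeq(\delta/4-4T^5\eta)I\succeq0$ on $[0,1]^q$. ∎

The remaining ingredient is a regret bound, proved in Appendix B.

**Lemma 4.** *The index policy with scores from the sampler has regret $O(q\log T+\sqrt{qT\log q})$, and also $O(q\log T/\Delta)$.*

*Proof of Theorem 2.* Run Algorithm 1 with payments (1). Lemmas 1 and 3 give truthfulness, IR and the assertions on payments. The audit adds at most $\delta T$ to the regret in Lemma 4.

Regret never exceeds $T$, so it suffices to check that $\min\{T,q\log T\}=O(\sqrt{qT\log q})$. This also covers the case in which the mechanism stays idle. The bound is immediate for $T\le q\ln q$. Otherwise, write $T=q\tau$ with $\tau>\ln q$. Then $q\ln T=q\ln q+q\ln\tau=O(q\sqrt{\tau\ln q})$, as required.

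The running time is established in Appendix C. ∎

## References

[1] R. Ai, D. Simchi-Levi, H. Zhong. Minimax-optimal online contract design with unrestricted bounded contracts. arXiv:2609.20353, 2026.

[2] T. Alon, R. Lavi, E. S. Shamash, I. Talgam-Cohen. Incomplete information VCG contracts for common agency. arXiv:2105.14998, 2021.

[3] A. Archer, C. Papadimitriou, K. Talwar, É. Tardos. An approximate truthful mechanism for combinatorial auctions with single parameter agents. SODA, 2003.

[4] J.-Y. Audibert, S. Bubeck. Minimax policies for adversarial and stochastic bandits. COLT, 2009.

[5] P. Auer, N. Cesa-Bianchi, Y. Freund, R. Schapire. The nonstochastic multiarmed bandit problem. *SIAM J. Computing*, 2002.

[6] M. Babaioff, R. Kleinberg, A. Slivkins. Multi-parameter mechanisms with implicit payment computation. EC, 2013.

[7] M. Babaioff, R. Kleinberg, A. Slivkins. Truthful mechanisms with implicit payment computation. *J. ACM*, 2015.

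[8] M. Babaioff, Y. Sharma, A. Slivkins. Characterizing truthful multi-armed bandit mechanisms. *SIAM J. Computing*, 2014.

[9] N. Devanur, S. Kakade. The price of truthfulness for pay-per-click auctions. EC, 2009.

[10] S. Dughmi, J. Hartline, R. Kleinberg, R. Niazadeh. Bernoulli factories and black-box reductions in mechanism design. *J. ACM*, 2021.

[11] K. Kandasamy, J. Gonzalez, M. Jordan, I. Stoica. VCG mechanism design with unknown agent values under stochastic bandit feedback. *JMLR*, 2023.

[12] M. Keane, G. O'Brien. A Bernoulli factory. *ACM TOMACS*, 1994.

[13] M. Lou, G. Bresler, A. Pananjady. Computationally efficient reductions between some statistical models. Preprint, 2024.

[14] R. Myerson. Optimal auction design. *Mathematics of Operations Research*, 1981.

[15] Ş. Nacu, Y. Peres. Fast simulation of new coins from old. *Annals of Applied Probability*, 2005.

[16] J.-C. Rochet. A necessary and sufficient condition for rationalizability in a quasi-linear context. *J. Mathematical Economics*, 1987.

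[17] R. Weber. On the Gittins index for multiarmed bandits. *Annals of Applied Probability*, 1992.

[18] C. Wilkens, B. Sivan. Single-call mechanisms. EC, 2012.

## A The LL-IR Tradeoff: Proof of Theorem 1

Set $K=2R(3+\ln T)$ and $d=8K/T\le1/4$. For $s\in\{-d,0,d\}$, consider click probabilities $(1,\frac12+s,\frac12)$. Let $\mu=\frac12+\max\{s,0\}$ be the larger of the last two. Bidders 2 and 3 bid $1$ throughout. Let $N_1(\lambda)$ be the expected number of plays of ad 1 when bidder 1 bids $\lambda$.

**The expected payment has a kink.** IR and LL force a zero payment at bid $0$. Myerson's payment identity [14] then says that bidder 1's expected payment at bid $1$ is
$$p(s)=N_1(1)-\int_0^1N_1(\lambda)\,d\lambda .$$
The regret bound at values $(\lambda,1,1)$ gives
$$|N_1(\lambda)-T\,\mathbf 1_{\lambda>\mu}|\le\min\{T,\ R/|\lambda-\mu|\}.$$
The right side is at most $4R$ at $\lambda=1$, and its integral is at most $2R(1+\ln T)$. Hence $|p(s)-T\mu|\le K$, and
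$$p(d)+p(-d)-2p(0)\ge Td-4K=Td/2 .\tag{6}$$

**A kink requires samples.** Fix bids $(1,1,1)$ and take expectations under $s=0$. Let $S$ be the number of plays of ad 2, and $C$ its number of clicks. The likelihood ratios of the run under $s=\pm d$ are
$$\Lambda_\pm=(1\pm2d)^C(1\mp2d)^{S-C}.$$
Let $Y=\Lambda_++\Lambda_--2$. Then $\mathbb E[Y]=0$, and
$$Y\ge2\sqrt{\Lambda_+\Lambda_-}-2=2(1-4d^2)^{S/2}-2\ge-8d^2S .$$
It follows that $\mathbb E[\max\{Y,0\}]\le8d^2\,\mathbb E[S]$. By IR and LL, $0\le t^1\le T$. The left side of (6) equals $\mathbb E[t^1Y]$, and so is at most $8Td^2\,\mathbb E[S]$.

Therefore $\mathbb E[S]\ge1/(16d)$. Each play of ad 2 loses $1/2$, so the regret is at least $1/(32d)=T/(512R(3+\ln T))$. ∎

## B Regret of the Index Policy: Proof of Lemma 4

By Lemma 2, the sampled scores are within total variation distance $B\eta$ of the ideal scores $w_{a,j}=z_a+\xi_{a,j}$, where the $\xi_{a,j}$ are independent with densities $g_{m_j}$. Switching to ideal scores changes the regret by at most $TB\eta\le1$. The initial blocks cost at most $qL=O(q\log T)$. It remains to analyze the last $T'$ rounds under ideal scores.

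**Concentration.** A logistic variable with scale $\sigma$ has moment generating function $\pi\sigma\lambda/\sin(\pi\sigma\lambda)$. This is at most $e^{2\sigma^2\lambda^2}$ for $|\lambda|\le1/(2\sigma)$. With $\kappa=8\sigma^2$, Chernoff's bound gives
$$\Pr[|\xi_{a,j}|>s]\le2e^{-m_js^2/\kappa}\qquad(0\le s\le2\sigma).$$
Since $q2^JL\le T$, we have $\theta_j\le\theta_0\le\log_2T\le L/8$. Hence $\alpha_j\le\sigma$. Define
$$Z=\min\Big\{1,\ \max_{a,j}\max\{0,|\xi_{a,j}|-\alpha_j\}\Big\}.$$
For $s\in[0,1]$, a union bound gives
$$\Pr[Z>s]\le\sum_j2q\,e^{-\theta_j}e^{-m_js^2/\kappa}\le\sum_j2e^{-(J-j)}e^{-m_js^2/\kappa}.$$
Integrating against $2s\,ds$,
$$\mathbb E[Z^2]\le\frac{2\kappa}{m_J}\sum_{i\ge0}(2/e)^i=O(q/T).\tag{7}$$

Suppose action $a$ is played at stage $j$. If $Z<1$, its index is at most $z_a+2\alpha_j+Z$, while the index of an optimal action is at least $\max_{a'}z_{a'}-Z$. Thus
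$$\Delta_a\le2\alpha_j+2Z .\tag{8}$$
If $Z=1$, (8) holds trivially.

**The worst-case bound.** Each action has at most $2m_j$ plays at stage $j<J$. There are at most $T$ plays in total at stage $J$. By (8), the regret is at most
$$4q\sum_{j<J}m_j\alpha_j+2T\alpha_J+2T\,\mathbb E[Z].$$
We have $m_j\alpha_j=\sqrt{\kappa m_J}\,2^{-(J-j)/2}\sqrt{\ln q+J-j+1}$, so the sum over $j$ is $O(\sqrt{m_J\log q})$. Since $m_J=\Theta(T/q)$, the first two terms are $O(\sqrt{qT\log q})$. The third is $O(\sqrt{qT})$ by (7).

**The gap bound.** By (8), every suboptimal play satisfies $\Delta\le\Delta_a\le4\max\{\alpha_j,Z\}$. There are three cases.

1. If $Z\ge\alpha_j$, the play loses $\Delta_a\le\Delta_a^2/\Delta\le16Z^2/\Delta$. By (7), such plays cost $O(q/\Delta)$ in expectation.
2. If $Z<\alpha_j$ and $j=J$, the play loses at most $16\alpha_J^2/\Delta$. Such plays cost $O(q\log q/\Delta)$ in total.
3. If $Z<\alpha_j$ and $j<J$, then $\alpha_j\ge\Delta/4$, so $m_j\le16\kappa\theta_0/\Delta^2$. Stage $j$ costs at most $8qm_j\alpha_j\le8q\sqrt{\kappa\theta_0m_j}$. Summing this geometric sequence over the eligible $j$ gives $O(q\theta_0/\Delta)$.

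The total is $O(q\log T/\Delta)$. ∎

## C Implementation in Polynomial Time

By repeated differentiation of $f$, the function $h_k$ is a polynomial of degree $k$ in $\tanh(y/2\sigma)$, computable in time polynomial in $k$. To sample from $f\cdot(1+Xh_k)$, draw $y$ from $f$ and accept it with probability $(1+Xh_k(y))/2$.

The only other nontrivial step is the integral defining $\rho_a(x)$. Lemma 3 remains valid if $\rho_a(x)$ is replaced by a random variable with the same mean given $x$ and the same bound $2T^3\eta$. We construct one.

**One block.** Let $\nu=\mathbb E\,9^{M_1}<3/2$. Draw $M_1,\dots,M_m$ independently from the tilted law $9^k\Pr[M_1=k]/\nu$, which has a geometric tail. Draw $y_1,\dots,y_m$ independently from $f$. Let $c_k$ be the coefficient of $z^k$ in $\prod_i(1+z^{M_i}h_{M_i}(y_i))$, and set
$$\omega=\mathbf 1_{|M|\ge m}\,\nu^m\,9^{-|M|}\sum_{k=1}^rx_1\cdots x_k\,c_k .$$
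Since $\sum_k|c_k|\le2^{|M|}$, we have $|\omega|\le3^{-m}\le\eta$. Let $\bar y$ be the average of the $y_i$. By (3), for every bounded measurable $\varphi$,
$$\mathbb E[\omega\,\varphi(\bar y)]=\int\varphi\,(Q^r_x-P_x).$$

**All blocks.** Expand $\mathbf Q^e_x-\mathbf P_x$ as a sum over nonempty sets $U$ of blocks, with factors $Q^r_x-P_x$ inside $U$ and $P_x$ outside. Choose $U$ with probability $\eta^{|U|}/((1+\eta)^B-1)$, by first drawing its size.

Independently for each block $e'$, generate a score. Inside $U$, use $\bar y$ and its weight $\omega_{e'}$ as above. Outside $U$, use the sampler. Simulate the index policy on the resulting scores $w$, and output
$$\big((1+\eta)^B-1\big)\,\gamma_e(w)\prod_{e'\in U}\frac{\omega_{e'}}{\eta}.$$
This has mean $\int\gamma_e(\mathbf Q^e_x-\mathbf P_x)$ and absolute value at most $2T^2\eta$. Summing over the blocks of action $a$ gives the required estimator in expected polynomial time.

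The payments require one further simulation of Algorithm 1 per bidder. ∎
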